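\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{The Dimension of the Complex of Spherical Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bapat, Deopurkar, and Licata attach a simplicial complex $\Sigma_\tau$ to a generic stability condition $\tau$ on the $2$-Calabi--Yau category of a Dynkin diagram of rank $r$, and conjecture that it is a sphere of dimension $2r-3$. We show that this fails for every generic $\tau$ in types $D_r$ with $r\ge5$, $E_6$, $E_7$, and $E_8$. In type $D_r$ the dimension is exactly $4r-11$. The large simplices come from a tubing of the Dynkin diagram in which every tube is given its own window of phases.
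\end{abstract}

\maketitle

\section{Introduction}

A Bridgeland stability condition $\tau$~\cite{Bri07} cuts a spherical object of a $2$-Calabi--Yau category into stable pieces, much as pulling an arc tight around pegs cuts it into straight segments. Bapat, Deopurkar, and Licata~\cite{BDL25} introduced the simplicial complex $\Sigma_\tau$ that records which pieces can occur together. In type $A_r$ they described $\Sigma_\tau$ by the pointed pseudo-triangulations~\cite{RSS} of $r+1$ points and proved that it is a sphere of dimension $2r-3$. They also treated the Coxeter systems of rank two, and conjectured that the same conclusion holds in every finite type.

In this paper we disprove the conjecture. Among the simply laced types, $\Sigma_\tau$ has dimension $2r-3$ only in types $A_r$ and $D_4$. We compute the dimension in type $D$ and bound it from both sides in type $E$.

Our use of nested tubes was suggested by Sack's realization~\cite{Sack} of Galashin's poset associahedra~\cite{Gal}. Sack replaces the nested infinitesimal clusters of a tubing by clusters whose sizes are separated by a fixed factor, so that different tubes cannot interfere. We work with tubes of the Dynkin diagram, and our separation of the arguments of central charges resembles his separation of lengths. Each tube then owns a window of phases, and nothing that one tube contributes can be cancelled by another.

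The upper bound draws on other earlier ideas. The link between Harder--Narasimhan filtrations and Lusztig's transition maps~\cite{Lus} is developed by Baumann, Kamnitzer, and Tingley~\cite{BKT}. Pseudo-triangulations were described by subwords of a reduced word by Pilaud and Pocchiola~\cite{PP}. Cyclic shifts of shortest elements in a conjugacy class go back to Geck and Pfeiffer~\cite{GP}, and were used for Demazure products by He~\cite{He}.

\section{Background}

\subsection{The complex of spherical objects}

Let $\Gamma$ be a Dynkin diagram of type $A$, $D$, or $E$ with $r\ge2$ vertices. It has simple roots $\alpha_i$, Weyl group $W$, and longest element $w_0$. Let $\cC$ be its $2$-Calabi--Yau category, as in~\cite{BDL23,BDL25}. We use the following properties.
\begin{itemize}
\item We have $\Hom^p(X,Y)\cong\Hom^{2-p}(Y,X)^*$. An object $X$ is \emph{spherical} if $\Hom^*(X,X)$ is one-dimensional in degrees $0$ and $2$ and vanishes otherwise.
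\item $\cC$ is generated by spherical objects $S_i$ for $i\in\Gamma$. For $i\ne j$, the space $\Hom^*(S_i,S_j)$ is one-dimensional and in degree $1$ if $i$ and $j$ are adjacent, and is zero otherwise.
\item The $S_i$ are the simple objects of a finite length heart $\cA$. The Grothendieck group is the root lattice, with $[S_i]=\alpha_i$, and the Euler form is the Cartan form.
\item The inverse $T_i$ of the spherical twist in $S_i$ acts on classes as the reflection $s_i$, and the $T_i$ satisfy the braid relations~\cite{ST}. We have $T_iS_i=S_i[1]$. For $j\ne i$ not adjacent to $i$ we have $T_iS_j=S_j$. For $j$ adjacent to $i$ we have $T_iT_jS_i=S_j$, and there is a triangle
\begin{equation}\label{eq:twist}
S_i\longrightarrow T_iS_j\longrightarrow S_j .
\end{equation}
\end{itemize}
In a triangle $A\to X\to B$ we call $A$ the \emph{subobject} and $B$ the \emph{quotient}. Filtrations are towers of such triangles. A stability condition $\tau$ has a central charge $Z$, a slicing $\cP$, and a heart $\cP(0,1]$.

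\begin{theorem}[\cite{BDL23,Bri09}]\label{thm:known}
Up to shift, the spherical objects of $\cC$ form one orbit under the group generated by the $T_i$. Every stability condition on $\cC$ is carried by an element of this group to one with heart $\cA$.
\end{theorem}

We call $\tau$ \emph{generic} if the central charges of any two distinct positive roots are linearly independent over $\mathbb R$. A stable object $E$ has $\chi(E,E)\le2$, so $[E]$ is a root and $E$ is spherical. Two stable objects with the same class and phase have positive Euler pairing, so they are isomorphic. For generic $\tau$, every semistable object is therefore a sum of copies of one stable object. In particular, $\tau$ is generic in the sense of~\cite{BDL25}.

\begin{definition}
Let $\tau$ be generic. The \emph{support} $\supp X$ of an object $X$ is the set of positive roots $\beta$ such that a stable object of class $\pm\beta$ occurs in the Harder--Narasimhan (HN) filtration of $X$. The simplices of $\Sigma_\tau$ are the subsets of the supports of spherical objects.
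\end{definition}

\begin{conjecture}[{\cite[Section 1.4]{BDL25}}]\label{conj}
For a generic stability condition on the $2$-Calabi--Yau category of a finite Coxeter system of rank $r$, the complex $\Sigma_\tau$ is homeomorphic to the sphere of dimension $2r-3$.
\end{conjecture}

Our main result contradicts this.

\begin{theorem}\label{thm:main}
For every generic $\tau$, the dimension of $\Sigma_\tau$ is as follows.
\[
\begin{array}{c|ccccc}
\Gamma & A_r & D_r\ (r\ge4) & E_6 & E_7 & E_8\\ \hline
\dim\Sigma_\tau & 2r-3 & 4r-11 & 14\text{ to }17 & 19\text{ to }29 & 24\text{ to }39\\
\text{conjectured} & 2r-3 & 2r-3 & 9 & 11 & 13
\end{array}
\]
Hence Conjecture~\ref{conj} fails in types $D_r$ with $r\ge5$, $E_6$, $E_7$, and $E_8$.
\end{theorem}

By Theorem~\ref{thm:known}, we may assume from now on that $\tau$ has heart $\cA$.

\subsection{Tubes and levels}

Following~\cite{CD}, a \emph{tube} is a nonempty connected set $J$ of vertices of $\Gamma$. We allow $J=\Gamma$. The $S_i$ with $i\in J$ generate a triangulated subcategory $\cC_J$ and a Serre subcategory $\cA_J\subseteq\cA$, so $\tau$ restricts to $\cC_J$. Let $w_J$ be the longest element of the Weyl group of $J$, and define the involution $i\mapsto i^*$ of $J$ by $w_J\alpha_i=-\alpha_{i^*}$.

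The next lemma is standard (compare~\cite{BDL23,BKT}). We include the proof to fix conventions.

\begin{lemma}\label{le:word}
Let $J$ be a tube with $N$ positive roots. Let $E_1,E_2,\dots$ be the stable objects of $\cC_J$ of positive phase, in order of increasing phase. There is a unique sequence $i_1,i_2,\ldots$ in $J$ with
\[
E_t=T_{i_1}\cdots T_{i_{t-1}}S_{i_t}.
\]
The word $(i_1,\dots,i_N)$ is a reduced word for $w_J$, and we have $E_{t+N}=E_t[1]$ and $i_{t+N}=i_t^*$. The functor
\[
\Theta_J:=T_{i_1}\cdots T_{i_{4N}}
\]
sends every stable object $E$ of $\cC_J$ to $E[4]$.
\end{lemma}

\begin{proof}
We work in $\cC_J$ and write $\phi_t$ for the phase of $E_t$. A simple quotient of $E_1$ is stable of phase at most $\phi_1$, so $E_1=S_{i_1}$ for some $i_1$. For $j\ne i_1$, the object $T_{i_1}S_j$ lies in $\cA_J$ and has no nonzero map to $S_{i_1}$, so all its phases exceed $\phi_1$. Also $T_{i_1}S_{i_1}$ has phase $\phi_1+1$. Thus the heart $T_{i_1}\cA_J$ is contained in the heart $\cP(\phi_1,\phi_1+1]$, and the two are equal. Repeating the argument in this heart gives the sequence $(i_t)$, with
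\[
T_{i_1}\cdots T_{i_t}\cA_J=\cP(\phi_t,\phi_t+1].
\]

As long as $\phi_t\le1$, the roots $[E_t]$ are positive, so the word is reduced. At the last such $t$ the heart above is $\cA_J[1]$. Hence the word represents $w_J$, we have $t=N$, and $E_{t+N}=E_t[1]$ for all $t$. Comparing classes gives $i_{t+N}=i_t^*$. Finally, $\Theta_J[-4]$ preserves $\cA_J$ and fixes every class of $\cC_J$. It therefore preserves stability and fixes every stable object.
\end{proof}

\begin{definition}
For $1\le t\le N$, the \emph{level in $J$} of the positive root $[E_t]$ is the vertex $i_t$.
\end{definition}

Number the vertices $1,\dots,r$ so that every $J_k:=\{1,\dots,k\}$ is a tube. Since $\Gamma$ is a tree, each $v\ge2$ has exactly one neighbor $p(v)<v$, which we call its \emph{parent}. We attach two things to $J_k$.
\begin{itemize}
\item $\partial_k$ is the set of $i\in J_k$ such that $i$ or $i^*$ has a neighbor outside $J_k$. Here $*$ is the involution of $J_k$.
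\item $\gamma_k$ is the root of least phase among the positive roots of $J_k$ that involve $\alpha_k$. It corresponds to the first letter $k$ in the word of $J_k$, so its level in $J_k$ is $k$.
\end{itemize}
Theorem~\ref{thm:main} combines the following two results.

\begin{theorem}\label{thm:lower}
There is a spherical object whose support contains, for every $k$, the root $\gamma_k$ and all positive roots of $J_k$ whose level in $J_k$ lies in $\partial_k$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $C\ne\{1\}$ be a conjugacy class of $W$, and let $d$ be the greatest length of an element of $C$. Then $|\supp X|\le d$ for every spherical object $X$.
\end{theorem}

\subsection{An interpretation of levels}

When $J$ has type $A$, its roots are the segments joining $|J|+1$ points in the plane. The two end levels consist of the edges of the convex hull. The next two levels consist of the segments whose line has exactly one point on one side, and so on.

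An arc that spirals around these points pulls tight onto their convex hull. This is the effect of $\Theta_J$ on $S_v$ when $v$ is attached to an end of $J$, and in type $A$ nothing else can happen. In types $D$ and $E$, a vertex can also be attached to the second vertex of $J$, and its spiral runs along the second level. A tube with neighbors of both kinds contributes twice as many roots as the conjecture allows.

\section{Tubes and scales}

We first give an informal analogy for the construction. Suppose that $|Z(\alpha_k)|=R^k$, where $R$ is at least the Coxeter number $h$. A positive root $\beta$ whose largest vertex is $k$ satisfies
\[
|Z(\beta)|\ge R^k-(h-2)R^{k-1}>0,
\]
whatever the arguments of the $Z(\alpha_i)$ are. So the tubes $J_1\subset J_2\subset\cdots$ form clusters at separated scales, as at a vertex of the polytope in~\cite{Sack}, and each cluster can be turned on its own. These loops give the commuting twists of De Concini and Procesi~\cite{DP}, and $\Theta_J$ corresponds to two full turns of $J$.

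In~\cite{Sack}, passing to the next smaller tube changes $\log(\text{size})$ by a fixed real amount. We change $\log Z$ by a fixed imaginary amount, by applying
\[
g:=\Theta_{J_{r-1}}\cdots\Theta_{J_2}\Theta_{J_1}.
\]
The tube $J_k$ then receives the window of phases $(4(r-k-1),\,4(r-k)]$. No assumption on $|Z|$ is needed for this, which is why our results hold for all generic $\tau$.

Separated windows are useful because of the following consequence of the uniqueness of HN filtrations.

\begin{lemma}\label{le:concat}
Let $A\to X\to B$ be a triangle in which every phase of $A$ exceeds every phase of $B$. Then the HN factors of $X$ are those of $A$ together with those of $B$. \qed
\end{lemma}

To count what a tube contributes we use a linear form. Let $\omega_i$ denote the fundamental weights of $J_k$, and let $c_k(i)$ be the coefficient of $\alpha_k$ in $\omega_i+\omega_{i^*}$. This number does not depend on $\tau$.

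\begin{lemma}\label{le:count}
Suppose that $\alpha_k$ has coefficient $1$ in the highest root of $J_k$. Then exactly $c_k(i)$ roots of level $i$ in $J_k$ involve $\alpha_k$.
\end{lemma}

\begin{proof}
Put $u_t=s_{i_1}\cdots s_{i_t}$. The difference $u_{t-1}\omega_i-u_t\omega_i$ equals $[E_t]$ if $i_t=i$, and is zero otherwise. So the roots of level $i$ sum to $\omega_i-w_{J_k}\omega_i=\omega_i+\omega_{i^*}$. In each of them, $\alpha_k$ has coefficient $0$ or $1$.
\end{proof}

\section{Constructing large simplices}

Define the spherical object
\[
X:=gM,\qquad\text{where}\quad M:=T_r^{-1}\cdots T_3^{-1}T_2^{-1}S_1 .
\]
We show that $X$ has the property in Theorem~\ref{thm:lower}. The theorem is immediate from the last two of the following three lemmas.

\begin{lemma}\label{le:spiral}
Let $J$ be a tube and let $v\notin J$ be adjacent to $p\in J$. In the notation of Lemma~\ref{le:word}, there is a triangle $A\to\Theta_JS_v\to S_v$ in which $A\in\cC_J$ has as HN factors the $E_t$ with $t\le4N$ and $i_t=p$.
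\end{lemma}

\begin{lemma}\label{le:strand}
We have $gS_1=S_1[4(r-1)]$. For $v\ge2$ with parent $p$, all phases of $gS_v$ lie in $(4(r-v),\,4(r-p)]$. The support of $gS_v$ contains $\gamma_v$ and, for each $p\le k<v$, all roots of level $p$ or $p^*$ in $J_k$.
\end{lemma}

\begin{lemma}\label{le:nocancel}
The support of $X$ is the union of the supports of the $gS_v$.
\end{lemma}

Indeed, a vertex of $J_k$ with a neighbor $v$ outside $J_k$ is the parent of $v$, and $p(v)\le k<v$.

\begin{proof}[Proof of Lemma~\ref{le:spiral}]
Put $Y_t=T_{i_1}\cdots T_{i_t}S_v$, so that $Y_0=S_v$ and $Y_{4N}=\Theta_JS_v$. The vertex $p$ is the only neighbor of $v$ in $J$. If $i_t\ne p$, then $Y_t=Y_{t-1}$. If $i_t=p$, then applying $T_{i_1}\cdots T_{i_{t-1}}$ to \eqref{eq:twist} gives a triangle
\begin{equation}\label{eq:step}
E_t\longrightarrow Y_t\longrightarrow Y_{t-1}.
\end{equation}
Each new subobject has larger phase than the previous ones, so these triangles give the HN filtration of $A$.
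\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:strand}]
The idea is that $S_v$ first spirals around $J_p$. Each larger tube not containing $v$ moves the existing spirals up by one window and adds its own spiral below them.

Write $\Theta_k=\Theta_{J_k}$. By Lemma~\ref{le:word}, $\Theta_k$ shifts all HN factors of an object of $\cC_{J_k}$ by $[4]$. This proves the claim about $S_1$. Now let $v\ge2$. The functors $\Theta_k$ with $k<p$ fix $S_v$. The $r-v$ functors $\Theta_k$ with $k\ge v$ only shift HN factors. It is therefore enough to show that
\[
Y:=\Theta_{v-1}\cdots\Theta_pS_v
\]
has the stated support and has phases in $(0,4(v-p)]$.

For $p\le k<v$, let $A_k$ be the object of Lemma~\ref{le:spiral} for the tube $J_k$. Its phases lie in $(0,4]$. Applying that lemma repeatedly, we obtain a filtration of $Y$ whose factors, from subobject to quotient, are
\[
\Theta_{v-1}\cdots\Theta_{p+1}A_p,\quad\dots,\quad\Theta_{v-1}A_{v-2},\quad\Theta_{v-1}S_v .
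\]
The factor coming from $A_k$ has the HN factors of $A_k$ shifted by $[4(v-1-k)]$. So all factors but the last occupy disjoint, decreasing windows above phase $4$.

It remains to find the HN filtration of $\Theta_{v-1}S_v$. Let $t_0$ be the first position of the letter $v$ in the word of $J_v$. The first $t_0-1$ stable objects of $\cC_{J_v}$ lie in $\cC_{J_{v-1}}$, so the words of $J_v$ and $J_{v-1}$ agree before position $t_0$. Let $E_t$, $Y_t$, and $N$ refer to $J_{v-1}$. Then $t_0-1\le N$, and $Y_{t_0-1}$ is the stable object number $t_0$ of $\cC_{J_v}$. Its class is $\gamma_v$, and its phase is less than that of $E_t$ for every $t\ge t_0$. By \eqref{eq:step}, the HN factors of $\Theta_{v-1}S_v$ are $Y_{t_0-1}$ and the $E_t$ with $t_0\le t\le4N$ and $i_t=p$. Their phases lie in $(0,4]$.

Lemma~\ref{le:concat} now shows that all these factors are HN factors of $Y$. For each tube $J_k$ with $p\le k<v$, they include a shift of every $E_t$ with $N<t\le3N$ and $i_t=p$, where $E_t$ and $N$ now refer to $J_k$. Since $i_{t+N}=i_t^*$, these account for all roots of level $p^*$ or $p$.
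\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:nocancel}]
The idea is that $M$ is assembled along the edges of $\Gamma$, and that $g$ places every vertex at higher phases than all of its descendants.

Put $M^{(k)}=T_k^{-1}\cdots T_2^{-1}S_1$. Suppose that $M^{(k-1)}\in\cA$ has composition factors $S_1,\dots,S_{k-1}$. Then $\Hom^*(S_k,M^{(k-1)})=\Hom^*(S_k,S_{p(k)})$ is one-dimensional and in degree $1$. So there is a triangle $M^{(k-1)}\to M^{(k)}\to S_k$. By induction, $M$ has a composition series with factors $S_1,\dots,S_r$, from subobject to quotient.

The subtrees rooted at distinct children of a vertex are not adjacent, so there are no extensions between objects supported on them. Starting from $M_1=M$, we therefore obtain objects $M_v$ and triangles
\[
S_v\longrightarrow M_v\longrightarrow\bigoplus_{p(c)=v}M_c ,
\]
where $M_v$ has one composition factor for $v$ and one for each descendant of $v$.

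We show by descending induction on $v$ that the HN factors of $gM_v$ are those of the $gS_u$, where $u$ runs over $v$ and its descendants. Every descendant $u$ of $v$ has $p(u)\ge v$. By Lemma~\ref{le:strand} and induction, all phases of the $gM_c$ are at most $4(r-v)$, while all phases of $gS_v$ exceed $4(r-v)$. Apply $g$ to the triangle and use Lemma~\ref{le:concat}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Sort the roots in Theorem~\ref{thm:lower} by their largest vertex $k$. The root $\gamma_r$ has largest vertex $r$, and we put $\nu_r=1$. For $k<r$, if Lemma~\ref{le:count} applies, then at least
\[
\nu_k:=\sum_{i\in\partial_k}c_k(i)+\begin{cases}1&\text{if }k\notin\partial_k,\\0&\text{if }k\in\partial_k\end{cases}
\]
of these roots have largest vertex $k$. Thus $\dim\Sigma_\tau\ge\nu_1+\dots+\nu_r-1$.

We need the following values, read from the inverse Cartan matrices. Lemma~\ref{le:count} applies in each case.
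\begin{itemize}
\item If $J_k$ is a path with $k$ at one end, then $c_k(i)=1$ for all $i$. So $\nu_k=|\partial_k\cup\{k\}|$.
\item If $J_k$ has type $D_m$ with $m$ odd and $k$ is one of the two leaves of the fork, then $*$ exchanges these leaves and $c_k=(m-1)/2$ on each. On the third leaf, $c_k=1$.
\item If $J_k$ has type $E_6$ and $k$ is the end of a long arm, then $*$ exchanges the ends of the long arms and $c_k=2$ on each.
\end{itemize}

In type $A_r$, number the vertices along the path. Then $(\nu_k)=(1,2,\dots,2,1)$, with sum $2r-2$.

In type $D_r$, let $1,\dots,r-1$ form a path and attach $r$ to $2$. Then $\partial_1=\{1\}$, $\partial_k=\{1,2,k-1,k\}$ for $2\le k\le r-2$, and $\partial_{r-1}=\{2,r-2\}$. For $r=4$ we get $(\nu_k)=(1,2,2,1)$. For $r\ge5$ we get $(1,2,3,4,\dots,4,3,1)$, with $r-5$ entries equal to $4$. In both cases the sum is $4r-10$.

In type $E$ we name vertices as in Bourbaki: they form the path $1,3,4,\dots,r$, and $2$ is attached to $4$. We add them in the following orders.
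\[
\begin{array}{c|l|l|l|c}
\Gamma&\text{order}&\text{types of }J_5,J_6,\dots&(\nu_k)&\text{sum}\\ \hline
E_6&3,4,5,6,2,1&D_5,E_6&1,2,3,4,4,1&15\\
E_7&3,4,5,6,2,1,7&D_5,E_6,E_7&1,2,3,4,5,4,1&20\\
E_8&3,4,5,6,7,8,2,1&A_5,A_6,D_7,E_8&1,2,3,4,4,4,6,1&25
\end{array}
\]
This gives all the stated lower bounds.
\end{proof}

\section{Bounding the size of a simplex}

We now prove Theorem~\ref{thm:upper}. The stable objects that do \emph{not} occur in $X$ spell a subword of the word of $\Gamma$, and we show that this subword cannot be short.

In this section $N=\ell(w_0)$, and $*$ is the involution of $\Gamma$. For a reduced word of $w\in W$, let $T_w$ be the corresponding product of the $T_i$. It depends only on $w$.

We recall that $T_wS_i\in\cA$ whenever $\ell(ws_i)>\ell(w)$. To see this for $w\ne1$, choose $j$ with $\ell(ws_j)<\ell(w)$. Write $w=uv$, with $v\in\langle s_i,s_j\rangle$ and $u$ shortest in its coset. By the rank two formulas, $T_vS_i$ is an extension of copies of $S_i$ and $S_j$. By induction on length, $T_uS_i$ and $T_uS_j$ lie in $\cA$, and the claim follows.

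For any reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$, put $E_t=T_{i_1}\cdots T_{i_{t-1}}S_{i_t}\in\cA$. For $t>s$ we have
\begin{equation}\label{eq:hom}
\Hom(E_t,E_s)=\Hom(T_{i_{s+1}}\cdots T_{i_{t-1}}S_{i_t},\,S_{i_s}[-1])=0 .
\end{equation}

\begin{definition}
An \emph{$\bi$-filtration} is a filtration with factors $E_t[l]$ in which the pairs $(l,t)$ weakly decrease in lexicographic order from subobject to quotient. Its \emph{remainder} is the subword of $\bi$ on the positions $t$ that never occur.

Let $\mathcal O=\{xw_0: x\in C,\ \ell(x)=d\}$. These are the shortest elements of $Cw_0$, and they have length $N-d$. A word is \emph{good} if it has a subword that is a reduced word of an element of $\mathcal O$. The pair $(X,\bi)$ is \emph{good} if $X$ has an $\bi$-filtration with good remainder.
\end{definition}

A word contains a reduced word of $w$ if and only if its Demazure product is at least $w$ in Bruhat order~\cite[Lemma 3.4]{KM}. So goodness of a word is unaffected by commutation moves, by braid moves, and by exchanging $ii$ with $i$.

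We again use three lemmas. The first is due to Ishii and Uehara~\cite{IU} in the geometric setting. An object $H$ is \emph{rigid} if $\Hom^1(H,H)=0$.

\begin{lemma}\label{le:rigid}
If $X$ is spherical, then the direct sum $H$ of its cohomology objects with respect to $\cA$ is rigid.
\end{lemma}

\begin{lemma}\label{le:moves}
If $X$ is spherical and $(X,\bi)$ is good for one reduced word $\bi$ of $w_0$, then it is good for all of them.
\end{lemma}

\begin{lemma}\label{le:rotate}
Let $\bi'=(i_2,\dots,i_N,i_1^*)$. Then $(X,\bi)$ is good if and only if $(T_{i_1}^{-1}X,\bi')$ is good.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:rigid}]
Consider the spectral sequence
\[
\mathsf E_2^{p,q}=\bigoplus_l\Hom^p(H^lX,H^{l+q}X)\ \Longrightarrow\ \Hom^{p+q}(X,X).
\]
By duality it is concentrated in the columns $p=0,1,2$, so the column $p=1$ survives. Hence $\mathsf E_2^{1,q}=0$ unless $q=\pm1$. The identity spans $\Hom^0(X,X)$ and is nonzero in $\mathsf E_\infty^{0,0}$, so $\mathsf E_2^{1,-1}=0$. The space $\mathsf E_2^{1,1}$ is dual to $\mathsf E_2^{1,-1}$, so it also vanishes.
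\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:moves}]
Any two reduced words are related by commutation moves and braid moves. A commutation move exchanges two objects $E_t,E_{t+1}$ with $\Hom^*(E_t,E_{t+1})=0$. We can reorder the filtration accordingly, and the remainder changes by at most a commutation move.

Now suppose that $iji$ in positions $t,t+1,t+2$ is replaced by $jij$. Let $u=s_{i_1}\cdots s_{i_{t-1}}$, $P=T_iS_j$, and $P'=T_jS_i$. The objects in these three positions are the images under $T_u$ of
\[
(S_i,P,S_j)\ \text{ before the move},\qquad (S_j,P',S_i)\ \text{ after it}.
\]
The objects in the other positions do not change. In a given $\bi$-filtration of $X$, the factors $E_t[l]$, $E_{t+1}[l]$, $E_{t+2}[l]$ are consecutive. They assemble into an object $T_uB_l[l]$ with $B_l\in\cA_{\{i,j\}}$. This is the category of modules over the preprojective algebra of type $A_2$, whose indecomposable objects are $S_i$, $S_j$, $P$, and $P'$. Put $B=\bigoplus_lB_l$.

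We claim that $B$ is rigid. We use Mukai's lemma~\cite[Lemma 2.7]{HMS}: if $0\to A'\to A\to A''\to0$ is exact in $\cA$, with $A$ rigid and $\Hom(A',A'')=0$, then $A'$ and $A''$ are rigid. The object $H$ of Lemma~\ref{le:rigid} has a filtration in $\cA$ with three factors. The first is built from the $E_s$ with $s>t+2$, the second is $T_uB$, and the third is built from the $E_s$ with $s<t$. By \eqref{eq:hom}, two applications of Mukai's lemma prove the claim. Since $\Hom^1(S_i,S_j)\ne0$, the objects $S_i$ and $S_j$ are not both summands of $B$.

Each of the four indecomposable objects has a filtration for either word, and by \eqref{eq:hom} the factors of such a filtration are uniquely determined. For $iji$, the object $P'$ uses the two outer positions. For $jij$, the object $P$ does. In every other case a single position is used. Refiltering each $B_l$ gives a filtration of $X$ for the new word, and the remainder changes in the three positions as follows.
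\[
\begin{array}{l|c|c}
\text{types of summands of }B&\text{before}&\text{after}\\ \hline
\text{none}&iji&jij\\
S_i\text{ only}&ji&ji\\
S_j\text{ only}&ij&ij\\
P\text{ only}&ii&i\\
P'\text{ only}&j&jj\\
P\text{ and one simple object}&i&i\\
P'\text{ and one simple object}&j&j\\
P,\ P',\text{ and at most one simple object}&\text{empty}&\text{empty}
\end{array}
\]
In every row a good remainder stays good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:rotate}]
The objects attached to $\bi'$ are the images under $T_{i_1}^{-1}$ of $E_2,\dots,E_N$ and $T_{w_0}S_{i_1^*}$. By Lemma~\ref{le:word} with $J=\Gamma$, the functor $T_{w_0}$ maps $\cA$ onto $\cA[1]$, so the last object is $S_{i_1}[1]=E_1[1]$. Thus $\bi$-filtrations of $X$ correspond to $\bi'$-filtrations of $T_{i_1}^{-1}X$. The remainder either stays the same or changes from $(i_1,\mathbf u)$ to $(\mathbf u,i_1^*)$.

Suppose that $(i_1,\mathbf v)$ is a reduced word of $xw_0\in\mathcal O$. Then $(\mathbf v,i_1^*)$ is a word with $N-d$ letters and product $s_{i_1}xs_{i_1}w_0\in Cw_0$. No element of $Cw_0$ has length less than $N-d$, so this is a reduced word of an element of $\mathcal O$. The converse is symmetric. Hence $(i_1,\mathbf u)$ is good if and only if $(\mathbf u,i_1^*)$ is good.
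\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a spherical object $X$ good if $(X,\bi)$ is good. By Lemma~\ref{le:moves}, the choice of $\bi$ does not matter. Every letter begins some reduced word of $w_0$. By Lemma~\ref{le:rotate}, the good objects are therefore closed under all $T_j^{\pm1}$. They are also closed under shifts.

Choose $x\in C$ of length $d$, and choose $i$ with $s_i\le x$. If $\bi$ begins with $i$, then $S_i=E_1$ has as remainder a reduced word of $s_iw_0$. Since $s_iw_0\ge xw_0$, the object $S_i$ is good. By Theorem~\ref{thm:known}, every spherical object $X$ is good.

Finally, let $\bi$ be the word of $\Gamma$ from Lemma~\ref{le:word}. Then an $\bi$-filtration of $X$ refines its HN filtration. A good remainder has at least $N-d$ letters, so $|\supp X|\le d$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Suppose that every eigenvalue of $x\in W$ is $1$ or $e^{\pm2\pi\sqrt{-1}/m}$, where $m\ge3$. A root $\alpha$ moved by $x$ has an orbit of size $m$. The height of $x^j\alpha$ has the form $a+b\cos(2\pi j/m+c)$, so the positive roots form a cyclic interval in this orbit. Each orbit thus contains at most one positive root that $x$ makes negative. Hence
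\[
\ell(x)\le\frac1m\,\#\{\text{roots moved by }x\},
\]
and the same bound holds for all conjugates of $x$.

In type $A_r$, a $3$-cycle has $m=3$ and moves $6r-6$ roots. This gives $d\le2r-2$.

In type $D_r$, take the signed permutation with $e_1\mapsto e_2\mapsto-e_1$ and $e_3\mapsto e_4\mapsto-e_3$. It has $m=4$ and moves $2r(r-1)-2(r-4)(r-5)=16r-40$ roots. This gives $d\le4r-10$.

In types $E_6$ and $E_7$, take the same element of a subsystem $D_4$. In $E_6$ we get $d\le72/4=18$. In $E_7$ it fixes at least six roots, since $D_4+3A_1\subset D_6+A_1\subset E_7$. So $d\le120/4=30$.

In type $E_8$, the eigenvalues of a Coxeter element are the primitive $30$th roots of unity. Its fifth power has $m=6$, which gives $d\le240/6=40$.

By Theorem~\ref{thm:upper}, $\dim\Sigma_\tau\le d-1$ in each case.
\end{proof}

\section{Remarks and Questions}

\begin{remark}
Here is the counterexample in type $D_5$. Let $1,2,3,4$ form a path and attach $5$ to $2$. Take $|Z(\alpha_k)|=R^k$ with $R$ large, and let the phases of the $\alpha_k$ increase with $k$. The word of $J_4$ is $1\,21\,321\,4321$. The support of $X$ consists of the six positive roots of $J_3$, the three roots
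\[
\alpha_1+\alpha_2+\alpha_3+\alpha_4,\qquad\alpha_2+\alpha_3+\alpha_4,\qquad\alpha_3+\alpha_4,
\]
and the highest root. These are ten roots, while Conjecture~\ref{conj} allows at most eight.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:upper} gives more than a bound. If $\bi$ is the word of $\Gamma$, then $\Sigma_\tau$ is contained in the union of the subword complexes~\cite{KM} of the pairs $(\bi,w)$ with $w\in\mathcal O$.
\end{remark}

\begin{question}
Let $d(W)$ be the least value of $d$ over the nontrivial conjugacy classes of $W$. We have shown that $\dim\Sigma_\tau\le d(W)-1$, with equality in types $A$ and $D$. Does equality hold in type $E$?
\end{question}

\begin{question}
Is $\Sigma_\tau$ a sphere of dimension $d(W)-1$? Our arguments control only the dimension, and they do not decide whether $\Sigma_\tau$ is a manifold. In particular, they leave Conjecture~\ref{conj} open in type $D_4$, where the predicted dimension is correct. We have not treated the types that are not simply laced.
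\end{question}

\begin{thebibliography}{99}

\bibitem{BDL23} A.~Bapat, A.~Deopurkar, and A.~M. Licata, \emph{Spherical objects and stability conditions on 2-CY quiver categories}, Math. Z. \textbf{303} (2023).

\bibitem{BDL25} A.~Bapat, A.~Deopurkar, and A.~M. Licata, \emph{A sphere of spherical objects}, arXiv:2509.13912 (2025).

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem{Bri09} T.~Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009).

\bibitem{CD} M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006).

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Hyperplane arrangements and holonomy equations}, Selecta Math. \textbf{1} (1995).

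\bibitem{Gal} P.~Galashin, \emph{Poset associahedra}, arXiv:2110.07257 (2021).

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. \textbf{102} (1993).

\bibitem{He} X.~He, \emph{Centers and cocenters of $0$-Hecke algebras}, in Representations of Reductive Groups, Birkh\"auser, 2015.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`i, and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. \textbf{144} (2008).

\bibitem{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005).

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004).

\bibitem{Lus} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

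\bibitem{PP} V.~Pilaud and M.~Pocchiola, \emph{Multitriangulations, pseudotriangulations and primitive sorting networks}, Discrete Comput. Geom. \textbf{48} (2012).

\bibitem{RSS} G.~Rote, F.~Santos, and I.~Streinu, \emph{Expansive motions and the polytope of pointed pseudo-triangulations}, arXiv:math/0206027 (2002).

\bibitem{Sack} A.~Sack, \emph{A realization of poset associahedra}, arXiv:2301.11449 (2023).

\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

\end{thebibliography}

\end{document}
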